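\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sb}{\mathbb S}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Ic}{\mathcal I}
\newcommand{\hL}{h_{\mathrm L}}
\newcommand{\hH}{h_{\mathrm H}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\eps}{\varepsilon}

\title[The range of entropies of negatively curved surfaces]{The exact range of the entropies of negatively curved surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To a negatively curved metric on a closed surface one attaches five classical numbers: the mean of $\sqrt{-K}$, the Liouville, harmonic and topological entropies of the geodesic flow, and the Lyapunov exponent of the measure of maximal entropy. They satisfy a well-known chain of inequalities. We show that this chain is incomplete: the product of the Liouville and harmonic entropies is at most the mean of $-K$, with equality only in constant curvature. We then prove that no other restriction exists. The first four numbers take all the remaining values on every surface of genus at least two, and each remaining value of the five numbers is taken on every surface of sufficiently large genus.
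\end{abstract}

\maketitle

\section{Introduction}\label{sec intro}

Let $S$ be a closed orientable surface of genus $g\ge2$, and let $\rho$ be a smooth Riemannian metric on $S$ with curvature $K<0$ and area $A(\rho)$. The geodesic flow of $\rho$ is Anosov and has three distinguished invariant probability measures. They are the Liouville measure, the harmonic invariant measure, which comes from Brownian motion on the universal cover, and the measure of maximal entropy $\mu_{\max}$. We denote their entropies by $\hL$, $\hH$ and $\htop$. We also write $\chi$ for the positive Lyapunov exponent of $\mu_{\max}$, and
\[
k=\frac1{A(\rho)}\int_S\sqrt{|K|}\,dA .
\]
Each of these five numbers scales as the inverse of a length. Put $A_0=4\pi(g-1)$ and call $\rho$ \emph{normalized} if $A(\rho)=A_0$. For a hyperbolic metric all five numbers equal $1$, and for any normalized metric
\begin{equation}\label{old chain}
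k\le \hL\le 1\le \hH\le \htop\le\chi .
\end{equation}
The first inequality is due to Manning~\cite{M81} (see also~\cite{OS}). The next two come from the conformal method of Katok~\cite{K82,K88} (see also~\cite{L90}). The last two are the variational principle and Ruelle's inequality.

Katok's flexibility program~\cite{BKRH} asks whether restrictions of this kind are the only ones. Its model result is the theorem of Erchenko and Katok~\cite{EK}: every pair with $0<\hL<1<\htop$ occurs on every $S$. Further problems are collected in~\cite[Section~4]{EK} and~\cite[Section~7]{BE2}. Here we determine the joint range of the whole chain~\eqref{old chain}.

Our starting point is the work of Abrams, Katok and Ugarcovici~\cite{AKU} on the Bowen--Series boundary map of a hyperbolic surface. They showed that its entropy is $\pi$ times the area of the fundamental polygon divided by the perimeter, which is in essence an intersection number with the Liouville current. They then obtained flexibility by degenerating the surface. In variable curvature the harmonic entropy is given by a formula of the same type, and the same intersection number bounds the Liouville entropy. This gives a restriction that is absent from~\eqref{old chain}.

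\begin{thm}\label{thm inequality}
Every negatively curved metric $\rho$ on $S$ satisfies
\[
\hL\cdot\hH\le \frac{A_0}{A(\rho)},
\]
with equality if and only if the curvature is constant. If $\rho$ is normalized and its curvature is not constant, then
\begin{equation}\label{new chain}
0<k<\hL<1/\hH<1<\hH<\htop<\chi .
\end{equation}
\end{thm}

Our main results say that \eqref{new chain} is complete.

\begin{thm}[Flexibility in every genus]\label{thm four}
Let $g\ge2$, and let
\begin{equation}\label{target}
0<y_1<y_2<1/y_3<1<y_3<y_4 .
\end{equation}
Then $S$ carries a normalized smooth metric of negative curvature with
\[
(k,\hL,\hH,\htop)=(y_1,y_2,y_3,y_4).
\]
\end{thm}

\begin{thm}[Flexibility of the Lyapunov exponent]\label{thm five}
Let $y_1,\dots,y_4$ satisfy \eqref{target}.
\begin{enumerate}[(i)]
\item For each $g\ge2$ there is $Y$ such that, for every $y_5>Y$, the metric in Theorem~\ref{thm four} can be chosen with $\chi=y_5$.
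\item For each $y_5>y_4$ there is $g_0$ such that, for every $g\ge g_0$, the metric in Theorem~\ref{thm four} can be chosen with $\chi=y_5$.
\end{enumerate}
\end{thm}

Thus the set of values of $(k,\hL,\hH,\htop,\chi)$ on normalized closed negatively curved surfaces consists exactly of the point $(1,1,1,1,1)$ and the solutions of~\eqref{new chain}. For the first four numbers the set is the same in every genus. Projecting to $(\hL,\htop)$ recovers the theorem of~\cite{EK}. We do not determine how close $\chi$ can be to $\htop$ when the genus and the other four numbers are fixed.

We have not found Theorem~\ref{thm inequality} in the literature, but its ingredients are classical: Katok's description of the harmonic measure~\cite{K88}, the comparison of entropy with intersection~\cite{K82,CF}, and the symmetry of the intersection number~\cite{B88,O90}. Two of our deformations are conformal versions of ideas in~\cite{EK}. These are concentrating the curvature at points to lower $\hL$, and shrinking a closed geodesic to raise $\htop$. The other four, which control $\hH$, $k$ and $\chi$, are what allows the remaining numbers to be prescribed. Entropies within a conformal class are studied in~\cite{BE1,BE2}, and variations of the harmonic entropy in~\cite{BEH}. Flexibility of the exponent of the measure of maximal entropy was proved by Erchenko for expanding circle maps and for Anosov maps of the torus~\cite{E1,E2}.

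Section~\ref{sec inequality} contains the proof of Theorem~\ref{thm inequality} and two estimates for the Liouville entropy. Section~\ref{sec local} describes conformal deformations of a hyperbolic metric in disks and collars. These are combined in Section~\ref{sec four} to prove Theorem~\ref{thm four}. Theorem~\ref{thm five} is proved in Section~\ref{sec five}.

\section{Proof of Theorem~\ref{thm inequality}}\label{sec inequality}

Let $X$ be the generator of the geodesic flow on $T^1S$, and let $m=dA\,d\theta/2\pi$ be the Liouville measure of total mass $A(\rho)$. The curvature of unstable horocycles is a continuous function $u>0$ on $T^1S$ satisfying the Riccati equation
\[
Xu+u^2=|K| .
\]
The mean positive Lyapunov exponent of an invariant probability measure $\mu$ is $\int u\,d\mu$, and $\int u^2\,d\mu=\int|K|\,d\mu$. By Pesin's formula and the Gauss--Bonnet theorem,
\[
\int u\,dm=A(\rho)\,\hL,\qquad \int u^2\,dm=A_0 .
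\]

The first estimate is a variant of those in~\cite{M81,BW}, and the case $w=0$ is Manning's inequality.

\begin{lem}\label{lem lower}
Let $w$ be a smooth function on $T^1S$ such that $Q=|K|-Xw-w^2$ is positive. Then $\int u\,dm\ge\int\sqrt Q\,dm$. For $w=0$, equality holds only if $K$ is constant.
\end{lem}

\begin{proof}
The function $y=u-w$ satisfies $Xy=Q-y(2u-y)$. At a minimum of $y$ we have $y(2u-y)=Q>0$, which forces $y>0$. So $y>0$ everywhere and $X\log y=Q/y+y-2u$. Integrating,
\[
2\int u\,dm=\int(y+Q/y)\,dm\ge2\int\sqrt Q\,dm .
\]
If $w=0$ and equality holds, then $u^2=|K|$. Hence $Xu=0$, and $u$ and $K$ are constant by ergodicity.
\end{proof}

The circle at infinity $\Sb$ of the universal cover does not depend on the metric. A \emph{current} is a $\pi_1(S)$-invariant Radon measure $\alpha$ on the set of pairs of distinct points of $\Sb$. For each $\rho$, the measure $\alpha\times dt$ descends to a finite invariant measure $m^\alpha_\rho$ on $T^1S$, and every finite invariant measure arises in this way. Let $\len_\rho(\alpha)$ be the total mass of $m^\alpha_\rho$. Let $L_\rho$ be the current that gives $m$, so $\len_\rho(L_\rho)=A(\rho)$. We use three standard facts.

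\begin{enumerate}[(C1)]
\item The product $H(\alpha)$ of $\len_\rho(\alpha)$ and the entropy of $m_\rho^\alpha/\len_\rho(\alpha)$ does not depend on $\rho$. This is Abramov's formula, since the geodesic flows are time changes of one another.
\item We have $\len_\rho(L_{\rho'})=\len_{\rho'}(L_\rho)$. Both sides are the same universal multiple of the intersection number $i(L_\rho,L_{\rho'})$; see~\cite{B88,O90}.
\item Let $F\colon(S,\rho)\to(S,\rho')$ be homotopic to the identity. Let $\lambda$ be a bounded upper semicontinuous function on $S$ such that the $\rho'$-length of $F\circ c$ is at most $\int_c\lambda\,ds_\rho$ for every curve $c$. Then $\len_{\rho'}(\alpha)\le\int\lambda\,dm^\alpha_\rho$. This is clear for closed geodesics, whose multiples are dense among currents~\cite{Sig}.
\end{enumerate}

Write $\rho=e^{2\varphi}\sigma$ with $\sigma$ hyperbolic. The two metrics have the same harmonic functions, so the harmonic measures of $\rho$ on $\Sb$ are the visual measures of $\sigma$. Accordingly, the harmonic invariant measure of $\rho$ is the normalization of $m_\rho^{L_\sigma}$; see~\cite{K88,Kai}. The flow of $\sigma$ has topological entropy $1$, attained only by the Liouville measure. Therefore
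\begin{equation}\label{H vs len}
H(\alpha)\le\len_\sigma(\alpha),\quad\text{with equality only for multiples of }L_\sigma .
\end{equation}
Put
\[
a=\frac{A(\rho)}{A_0},\quad
\Kc=\frac1{A_0}\int_S\sqrt{|K|}\,dA,\quad
\Ec=\frac1{A_0}\int u\,dm,\quad
\Ic=\frac{\len_\rho(L_\sigma)}{A_0}.
\]
Since $H(L_\sigma)=A_0$, fact (C1) gives
\begin{equation}\label{dictionary}
k=\Kc/a,\qquad \hL=\Ec/a,\qquad \hH=1/\Ic .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm inequality}]
By \eqref{H vs len} and (C2),
\[
A_0\Ec=H(L_\rho)\le\len_\sigma(L_\rho)=\len_\rho(L_\sigma)=A_0\Ic .
\]
Together with Lemma~\ref{lem lower}, (C3) and the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{master}
\Kc\le\Ec\le\Ic\le\frac1{A_0}\int_Se^{\varphi}\,dA_\sigma\le\sqrt a .
\end{equation}
In particular $\hL\hH=\Ec/(a\Ic)\le1/a$. The last inequality in \eqref{master} is strict unless $\varphi$ is constant.

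Suppose that $\Ec=\Ic$. Then $L_\rho=cL_\sigma$ for some $c>0$. By (C2) we get $\Ic=c$ and $a=c\Ic=c^2$. So $\Ic=\sqrt a$, and $\varphi$ is constant. Conversely, equality clearly holds in constant curvature.

Now let $a=1$ and let $K$ be nonconstant. We have shown that $k<\hL<1/\hH<1$. The strict inequality $\hH<\htop$ is the theorem of Katok and Ledrappier~\cite{K88,L90}. If $\htop=\chi$, then $\mu_{\max}$ is an equilibrium state of $-u$. It is therefore the Liouville measure~\cite{BR}, which contradicts $\hL<1<\htop$.
\end{proof}

We record two more consequences of this setup. If $F\colon(S,\rho)\to(S,\sigma)$ and $\lambda$ are as in (C3), then \eqref{H vs len} gives
\begin{equation}\label{top upper}
\htop(\rho)\le\int\lambda\,d\mu_{\max}.
\end{equation}

Next, all five numbers depend continuously on $\varphi\in C^\infty(S)$ as long as $K<0$. For $k$ and $\hL$ this holds because $K$ and $u$ vary continuously. For $\hH$ and for $\htop=\sup_\alpha H(\alpha)/\len_\rho(\alpha)$ it follows from (C3). Finally, $H$ is upper semicontinuous and the maximizing current is unique up to scale. So this current, and with it $\mu_{\max}$ and $\chi=\int u\,d\mu_{\max}$, vary continuously.

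The second estimate shows that curvature concentrated near finitely many points contributes little to $\hL$.

\begin{lem}\label{lem upper}
Let $\Omega_0,\Omega_1\subset S$ be disjoint open sets whose boundaries lie in a finite union of smooth curves of total length $p$. Let $Z=S\setminus(\Omega_0\cup\Omega_1)$. For any $\kappa_0,\kappa_1\ge0$ and $T>0$,
\[
\int u\,dm\le\sum_{j=0,1}\Big(\kappa_jA(\Omega_j)+T\!\int_{\Omega_j}(|K|-\kappa_j^2)_+\,dA\Big)+\frac{A(\rho)}T+\sqrt{A_0\,(A(Z)+Tp)} .
\]
\end{lem}

\begin{proof}
Follow an orbit for $0<t\le T$ and let $z=\kappa+1/t$, so that $z'+z^2\ge\kappa^2$. Then $y=u-z$ is negative for small $t$, and $y'\le|K|-\kappa^2$ wherever $y>0$. Hence
\[
u(T)\le\kappa+\frac1T+\int_0^T(|K|-\kappa^2)_+\,dt .
\]
Apply this with $\kappa=\kappa_j$ to the vectors whose geodesic has stayed in $\Omega_j$ during the last $T$ units of time, and integrate using the invariance of $m$. This accounts for all terms but the last.

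Every other vector is based in $Z$ or has met one of the curves within time $T$. By Santal\'o's formula these vectors have measure at most $A(Z)+Tp$. The Cauchy--Schwarz inequality and $\int u^2\,dm=A_0$ give the last term.
\end{proof}

\section{Deformations in disks and collars}\label{sec local}

For $\rho=e^{2\varphi}\sigma$ with $\sigma$ hyperbolic, we have
\[
-K\,dA=q\,dA_\sigma,\qquad q=1+\Delta_\sigma\varphi .
\]
So negative curvature is the convex condition $q>0$. Fix $0<\delta\le1/10$ and put $\Lambda=\cosh\delta$. We write $|B|$ for the $\sigma$-area of a set $B$.

\subsection*{Disks}
Let $D$ be a hyperbolic disk of radius $R\le\delta$, with $\sigma=dr^2+\sinh^2r\,d\theta^2$. We call $\varphi$ \emph{admissible} on $D$ if it is smooth and radial, vanishes near $\partial D$, and has $q>0$. In that case $\int_Dq\,dA_\sigma=|D|$. Conversely, every smooth positive radial function $q$ that has this integral and equals $1$ near $\partial D$ comes from an admissible $\varphi$, determined by
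\begin{equation}\label{radial}
\varphi'(r)\sinh r=\int_0^r(q(t)-1)\sinh t\,dt .
\end{equation}

\begin{lem}\label{lem bilip}
If $\varphi$ is admissible, there is a radial $\Lambda$-bi-Lipschitz homeomorphism $(D,e^{2\varphi}\sigma)\to(D,\sigma)$ that is the identity near $\partial D$. It changes areas by a factor between $1/\Lambda$ and $\Lambda$.
\end{lem}

\begin{proof}
In the coordinate $x=\log\tanh(r/2)$ the two metrics have the form $e^{2\psi(x)}(dx^2+d\theta^2)$ and $e^{2\psi_0(x)}(dx^2+d\theta^2)$. Negative curvature means that $\psi$ and $\psi_0$ are strictly convex. Both derivatives increase from $1$ at the center to $\cosh R$ at the boundary. The map $x\mapsto\psi_0^{-1}(\psi(x))$ preserves the lengths of concentric circles and multiplies radial lengths by $\psi'/\psi_0'\in[1/\Lambda,\Lambda]$.
\end{proof}

We need two admissible functions. The first moves the curvature toward the center, and will lower both $k$ and $\hL$. The second moves it onto many thin rings, and will lower $k$ without lowering $\hL$.

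\begin{lem}\label{lem profiles}
There are admissible functions $\varphi^{\mathrm p},\varphi^{\mathrm w}$ on $D$, with densities $q^{\mathrm p},q^{\mathrm w}$, and a concentric disk $D'\subset D$ with the following properties.
\begin{enumerate}[(i)]
\item We have $\varphi^{\mathrm p}\le0$. The $\sigma$-area of $D'$, its $\sigma$-circumference, and $\int_{D\setminus D'}q^{\mathrm p}\,dA_\sigma$ are all at most $\delta|D|$.
\item We have $\varphi^{\mathrm w}\le1$, and the integrals of $\sqrt{q^{\mathrm p}}$ and $\sqrt{q^{\mathrm w}}$ over $(D,\sigma)$ are at most $4\sqrt\delta\,|D|$.
\item For each $s\in[0,1]$, the metric $e^{2s\varphi^{\mathrm w}}\sigma$ admits a smooth function $w$ on $T^1D$, vanishing near the boundary, such that $Q=|K|-Xw-w^2>0$ and $\int_{T^1D}\sqrt Q\,dm\ge(1-2\delta)|D|$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $D'$ small. Choose $q^{\mathrm p}\ge1$ on $D'$ and $q^{\mathrm p}\le1$ elsewhere, with almost all of its mass in $D'$. By \eqref{radial}, $\varphi^{\mathrm p}$ is nondecreasing in $r$, hence nonpositive. This proves (i). The Cauchy--Schwarz inequality on $D'$ and on $D\setminus D'$ gives the bound for $q^{\mathrm p}$ in (ii).

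Let $f$ be a smooth $1$-periodic function with $f''\ge\delta-1$, and with equality outside an interval of length $\delta$ in each period. Let $\zeta\colon(0,R)\to[0,1]$ be smooth and compactly supported, with $\zeta(r)=1$ outside a subset of $D$ of area $\delta|D|$. Set
\[
\varphi^{\mathrm w}=n^{-2}\zeta(r)f(nr)
\]
for a large integer $n$. As $n\to\infty$, this function tends to $0$ in $C^1$, and $q^{\mathrm w}=1+\zeta f''(nr)+o(1)$ uniformly. So $\varphi^{\mathrm w}$ is admissible, and $q^{\mathrm w}\le2\delta$ outside a set of area $3\delta|D|$. The Cauchy--Schwarz inequality on that set completes the proof of (ii).

For (iii), put $\varphi=s\varphi^{\mathrm w}$ and let $\vartheta$ be the angle between a unit vector and $\partial_r$. Along geodesics,
\[
\dot r=e^{-\varphi}\cos\vartheta,\qquad \dot\vartheta=-e^{-\varphi}(\coth r+\varphi')\sin\vartheta .
\]
Choose a smooth function $\xi(\vartheta)\in[0,1]$ that vanishes near the zeros of $\cos\vartheta$ and equals $1$ where $|\cos\vartheta|\ge\delta$. Define $w=\varphi'(r)\,\xi(\vartheta)/\cos\vartheta$. Since $\varphi''$ is bounded and the support of $\zeta$ avoids $r=0$, we have, uniformly in $s$,
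\[
w=o(1),\qquad Xw=\xi\varphi''+o(1),\qquad |K|=1+\varphi''+o(1).
\]
Thus $Q=1+(1-\xi)\varphi''+o(1)$. This is at least $\delta+o(1)$ everywhere. It equals $1+o(1)$ where $|\cos\vartheta|\ge\delta$, which is a proportion at least $1-\delta$ of the directions. So (iii) holds for large $n$.
\end{proof}

\subsection*{Collars}
Decompose $S$ into $N=2g-2$ pairs of pants, so that $A_0=2\pi N$. From now on $\sigma$ is the hyperbolic metric for which all the cuffs have the same small length $\ell<\delta$ and all the twists are zero. Near a cuff,
\[
\sigma=dr^2+\ell^2\cosh^2r\,d\theta^2=E(x)(dx^2+d\theta^2),\qquad\theta\in\R/\Z,
\]
where $\sqrt E=\ell\cosh r=\ell/\cos\ell x$. The function $\psi_0=\frac12\log E$ satisfies
\begin{equation}\label{collar ode}
\psi_0''=E,\qquad(\psi_0')^2=E-\ell^2 .
\end{equation}
By a \emph{collar} we mean the region $\sqrt E\le\delta$. It is given by $|r|\le r_\delta$, or by $|x|\le x_\delta$, where $r_\delta\sim\log(1/\ell)$ and $x_\delta\sim\pi/(2\ell)$ as $\ell\to0$. The collars are embedded and disjoint~\cite{Bus}. Each has area at most $2\delta$ and boundary circles of length $\delta$.

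The \emph{thick part} of a pair of pants is what remains after removing the collars. As $\ell\to0$ it converges smoothly to the thrice-punctured sphere with three cusp neighborhoods of area $\delta$ removed. By Vitali's theorem, the interior of this limit contains finitely many disjoint closed embedded disks of radii at most $\delta$ and of total area at least $2\pi-4\delta$. For small $\ell$, disjoint disks with the same radii fit in the interior of each thick part, and we fix such a system. The radii, and the functions of Lemma~\ref{lem profiles}, depend only on $\delta$.

The next deformation inserts a long, nearly flat cylinder into a collar. It adds area but is almost invisible to $\Ic$.

\begin{lem}\label{lem cylinder}
Fix $\delta$ and $V>0$. For small $\ell$ there is a continuous family of smooth functions $\varphi^{\mathrm{cyl}}_v\ge0$, $0\le v\le V$, supported in the interior of a given collar $C$, such that $e^{2\varphi^{\mathrm{cyl}}_v}\sigma$ gives $C$ the area $|C|+v$. Moreover, uniformly in $v$ as $\ell\to0$,
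\[
0<-K\le1+o(1),\qquad \int_Ce^{\varphi^{\mathrm{cyl}}_v}\,dA_\sigma=|C|+o(1).
\]
\end{lem}

\begin{proof}
Let $\zeta\in[0,1]$ be a fixed smooth function of the distance to $\partial C$, equal to $0$ near $\partial C$ and to $1$ at distance at least $1$. Take the metric $(E+c\zeta)(dx^2+d\theta^2)$ with $c=v/\int\zeta\,dx=O(\ell)$.

Within distance $1$ of $\partial C$ the function $E$ is comparable to $\delta^2$, so the curvature there is $-1+o(1)$. Where $\zeta=1$, put $\tau=E/(E+c)$. By \eqref{collar ode},
\[
-K=\frac{E\tau+2(E-\ell^2)\tau(1-\tau)}{E+c},\qquad\text{so}\qquad 0<-K\le\tau^2(3-2\tau)\le1 .
\]
Finally,
\[
0\le\int\Big(\sqrt{E(E+c\zeta)}-E\Big)dx\le\sqrt c\int\sqrt E\,dx=2\sqrt c\,r_\delta\longrightarrow0 .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm four}}\label{sec four}

We first describe a family of metrics that will also serve in Section~\ref{sec five}. Declare either all the pairs of pants, or all but one, to be \emph{active}. Put
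\[
\eps=\delta^{1/4}\quad\text{in the first case},\qquad \eps=\delta^{1/4}+N^{-1/2}\quad\text{in the second}.
\]
Discard the disks in the inactive pair of pants, if there is one. Set aside one remaining disk $D_*$, and let $W$ be the union of the others. Then
\begin{equation}\label{small rest}
|S\setminus W|=O(\eps^2)A_0 .
\end{equation}

Fix a collar $C_1$ and put $M=4y_3^2$. Given $s_1,s_3,s_4\in[0,1]$, let $\rho=e^{2\varphi}\sigma$, where $\varphi$ is the sum of the following functions:
\begin{itemize}
\item $\varphi^{\mathrm{cyl}}_v$ in $C_1$, with $v=s_1MA_0$;
\item $s_3\varphi^{\mathrm p}+(1-s_3)s_4\varphi^{\mathrm w}$ in each disk of $W$;
\item an arbitrary admissible function $\varphi_*$ in $D_*$;
\item an arbitrary smooth function $\varphi_2\le0$ with $1+\Delta_\sigma\varphi_2>0$ that vanishes on $C_1$ and on the thick parts of the active pairs of pants.
\end{itemize}
By convexity, $\rho$ is negatively curved. The function $\varphi_2$ will later depend on a parameter $s_2$.

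\begin{prop}\label{prop estimates}
If $\ell$ is small enough in terms of $\delta$, $N$ and $M$, the following estimates hold with constants that depend only on $M$.
\begin{enumerate}[(a)]
\item $a=1+s_1M+O(\eps)$ and $\Ic=1+O(\eps)$.
\item If $s_3=0$, then $\Ec\ge1-O(\eps)$.
\item If $s_3=1$ or $s_4=0$, then $\Ec\le\sqrt{1-s_3}+O(\eps)$ and $\Kc\ge\sqrt{1-s_3}-O(\eps)$.
\item If $s_4=1$, then $\Kc=O(\eps)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The estimate for $a$ follows from Lemmas~\ref{lem bilip} and~\ref{lem cylinder} and from \eqref{small rest}.

To bound $\Ic$ from above, use \eqref{master}. On each disk $D$ we have $\int_De^\varphi\,dA_\sigma\le\sqrt\Lambda\,|D|$ by the Cauchy--Schwarz inequality and Lemma~\ref{lem bilip}. On $C_1$ we use Lemma~\ref{lem cylinder}, and elsewhere $e^\varphi\le1$.

To bound $\Ic$ from below, let $\rho^\flat$ be the metric obtained by replacing $\varphi$ with $0$ in all the disks. It is negatively curved and conformal to $\sigma$, and it equals $\sigma$ on $W$. Lemma~\ref{lem bilip}, (C3) and \eqref{master} give
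\[
\Lambda\,\Ic(\rho)\ge\Ic(\rho^\flat)\ge\Kc(\rho^\flat)\ge|W|/A_0 .
\]

(b) Use the functions $w$ of Lemma~\ref{lem profiles}(iii) over the disks of $W$, and put $w=0$ elsewhere. Lemma~\ref{lem lower} gives $A_0\Ec\ge(1-2\delta)|W|$.

(c) Put $\kappa=\sqrt{1-s_3}$. On each disk $D$ of $W$ we now have $\varphi=s_3\varphi^{\mathrm p}\le0$ and $q=\kappa^2+s_3q^{\mathrm p}$. Hence
\[
\int_D\sqrt{|K|}\,dA=\int_De^\varphi\sqrt q\,dA_\sigma\ge\kappa\int_De^{2\varphi}\,dA_\sigma\ge\kappa|D|/\Lambda ,
\]
which gives the bound for $\Kc$. Also, by Lemmas~\ref{lem bilip} and~\ref{lem profiles}(i),
\begin{equation}\label{excess}
\int_{D\setminus D'}(|K|-\kappa^2)_+\,dA\le\int_{D\setminus D'}q^{\mathrm p}\,dA_\sigma+\int_D(1-e^{2\varphi})\,dA_\sigma=O(\delta)|D| .
\end{equation}

We apply Lemma~\ref{lem upper} with $T=\delta^{-1/2}$. Let $\Omega_0$ be the interior of $C_1$, and $\kappa_0=0$. Since $\varphi$ vanishes near $\partial C_1$, we have $\int_{\Omega_0}|K|\,dA=|C_1|\le2\delta$.

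Let $\Omega_1$ be the interior of the active thick parts, with $D_*$ and all the disks $D'$ removed, and let $\kappa_1=\kappa$. Then $A(\Omega_1)\le A_0$. On $\Omega_1\setminus W$ we have $K=-1$, and this set has area $O(\delta)A_0$. With \eqref{excess} it follows that $\int_{\Omega_1}(|K|-\kappa^2)_+\,dA=O(\delta)A_0$.

The boundary curves have total length $O(\delta)A_0$. The set $Z$ has area $O(\eps^2)A_0$, because $\varphi\le0$ on $Z\setminus D_*$. Therefore Lemma~\ref{lem upper} yields
\[
\Ec\le\kappa+O(\delta^{1/2})+O\big((\eps^2+\delta^{1/2})^{1/2}\big)=\kappa+O(\eps).
\]

(d) On a disk $D$ of $W$ we have $\varphi\le1$ and $\sqrt q\le\sqrt{q^{\mathrm p}}+\sqrt{q^{\mathrm w}}$. So $\int_D\sqrt{|K|}\,dA=O(\sqrt\delta)|D|$ by Lemma~\ref{lem profiles}(ii). Each of these disks has total curvature $-|D|$. Hence $\int_{S\setminus W}|K|\,dA=|S\setminus W|$ by the Gauss--Bonnet theorem. The Cauchy--Schwarz inequality and \eqref{small rest} now bound the contribution of $S\setminus W$ to $\Kc$ by $O(\sqrt a\,\eps)=O(\eps)$.
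\end{proof}

For the rest of this section all the pairs of pants are active. We control $\htop$ in a second collar $C_2\ne C_1$.

\begin{lem}\label{lem neck}
Fix $\delta$. One can choose $\varphi_2=\varphi^{\mathrm n}$, supported in $C_2$, so that $\htop(\rho)\to\infty$ as $\ell\to0$, uniformly in $s_1$, $s_3$, $s_4$ and $\varphi_*$.
\end{lem}

\begin{proof}
By \eqref{collar ode}, $\psi_0'(x_\delta)>\delta/2$ for small $\ell$. Choose a smooth even function $\psi$ with $\psi''>0$ that agrees with $\psi_0$ near $\pm x_\delta$ and satisfies
\[
\psi'\ge\psi_0'\ \text{ on }[0,x_\delta],\qquad \psi'\ge\delta/2\ \text{ on }[1,x_\delta].
\]
Then $\varphi^{\mathrm n}=\psi-\psi_0$ is nonpositive and the curvature is negative. The core circle $\gamma$ of $C_2$ has length $\ell'\le\delta e^{-\delta(x_\delta-1)/2}$, which tends to $0$. Its distance to $\partial C_2$ is $\int_0^{x_\delta}e^\psi\,dx\le3$.

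Let $\tau$ be a loop that starts on $\gamma$, enters an adjacent thick part, goes around another boundary circle of that part, and returns. By Lemma~\ref{lem bilip} and the convergence of the thick parts, $\tau$ can be chosen with $\rho$-length at most a constant $B=B(\delta)$. The classes of $\gamma$ and $\tau$ do not commute, so they freely generate a free group. The words
\[
\gamma^{j_1}\tau\cdots\gamma^{j_n}\tau,\qquad1\le j_i\le1/\ell',
\]
are therefore distinct, and they are represented by loops of length at most $n(1+B)$. Since $\htop$ is at least the volume growth rate of the universal cover~\cite{M79}, we get $\htop\ge\log\lfloor1/\ell'\rfloor/(1+B)$.
\end{proof}

Take $\varphi_2=s_2\varphi^{\mathrm n}$ with $s_2\in[0,1]$. Define continuous functions of $(s_1,\dots,s_4)\in[0,1]^4$ by
\begin{equation}\label{Fs}
\begin{aligned}
F_1&=\sqrt a/\Ic-y_3, & F_2&=\Ic\,\htop-y_4/y_3,\\
F_3&=y_2y_3-\Ec/\Ic, & F_4&=y_1y_3-\Kc/\Ic-(1-s_4)\max(F_3,0).
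\end{aligned}
\end{equation}
We claim that if $\delta$ is small, and then $\ell$ is small, we have for every admissible $\varphi_*$
\begin{equation}\label{signs}
F_i<0\ \text{ when }s_i=0,\qquad F_i>0\ \text{ when }s_i=1 .
\end{equation}

For $F_1$ this follows from Proposition~\ref{prop estimates}(a), since $1<y_3<\sqrt{1+M}$. For $F_3$ it follows from (a), (b) and (c), since $0<y_2y_3<1$.

For $F_4$ at $s_4=1$ it follows from (a) and (d). At $s_4=0$, part (c) gives $\Kc\ge\Ec-O(\eps)$, and so
\[
F_4\le y_1y_3-\Kc/\Ic-F_3\le(y_1-y_2)y_3+O(\eps)<0 .
\]

Finally consider $F_2$. At $s_2=0$ we have $\varphi\ge0$ outside the disks. Then $\htop\le\Lambda$ by Lemma~\ref{lem bilip} and \eqref{top upper}, and $F_2<0$ because $y_4>y_3$. At $s_2=1$ we have $F_2>0$ by Lemma~\ref{lem neck}. This proves \eqref{signs}.

Put $\varphi_*=0$. By the Poincar\'e--Miranda theorem~\cite{Kul}, the conditions \eqref{signs} imply that $F_1,\dots,F_4$ have a common zero. Let $\rho$ be the corresponding metric. The metric $\rho/a$ is normalized, and its invariants are $\sqrt a$ times those of $\rho$. By \eqref{dictionary} they are
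\[
k=\frac\Kc\Ic\cdot\frac\Ic{\sqrt a}=y_1,\qquad
\hL=\frac\Ec\Ic\cdot\frac\Ic{\sqrt a}=y_2,\qquad
\hH=\frac{\sqrt a}\Ic=y_3,
\]
and $\htop=\Ic\,\htop(\rho)\cdot\sqrt a/\Ic=y_4$. This proves Theorem~\ref{thm four}.

\section{The Lyapunov exponent of the measure of maximal entropy}\label{sec five}

We now use the disk $D_*$. An almost conical point has little effect on the first four numbers. However, $\mu_{\max}$ passes close to it with a definite frequency, and this makes $\chi$ large.

\begin{lem}\label{lem cone}
Fix $\sigma$, the disks, and constants $B,Y'>0$. There is an admissible function $\varphi^{\mathrm c}$ on $D_*$ with the following property. Let $\rho=e^{2\varphi}\sigma$ be negatively curved, with $\varphi=\varphi^{\mathrm c}$ on $D_*$, with $\varphi$ admissible on the other disks, and with $|\varphi|\le B$ elsewhere. Then $\chi(\rho)>Y'$.
\end{lem}

\begin{proof}
Let $o$ and $R$ be the center and the radius of $D_*$. Put $\beta=R/4$. For large $\kappa$, put $\eta=\beta/\kappa$.

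Consider a metric $dt^2+j(t)^2d\theta^2$ on a disk, with $j(t)=\kappa^{-1}\sinh\kappa t$ for $t\le2\eta$. We have $j'(2\eta)=\cosh(R/2)<\cosh(3R/4)$, and $j(2\eta)$ is small. So we can extend $j$, with $j''>0$, until it ends with a translate of $\sinh|_{[3R/4,R]}$. In the conformal coordinate $dx=dt/j$ this metric becomes $e^{2\varphi^{\mathrm c}}\sigma$ for an admissible $\varphi^{\mathrm c}$ on $D_*$.

We work in the universal cover and denote a lift of $o$ by the same letter. In what follows, constants are independent of $\kappa$ and of $\rho$. By Lemma~\ref{lem bilip}, the lift of $\rho$ is uniformly bi-Lipschitz to the lift of $\sigma$ by an equivariant map fixing $o$. In particular $h=\htop(\rho)$ and the diameter $d$ of $(S,\rho)$ are bounded.

\smallskip
\emph{Step 1: many geodesics come within $\eta$ of $o$.} Suppose that $\xi,\xi'\in\Sb$ are seen from $o$ at an angle $\vartheta\le\pi$, and that the geodesic $\xi\xi'$ misses the ball $\mathrm B(o,\eta)$. Then the triangle $o\xi\xi'$ contains a sector of this ball in which $|K|$ has integral $\vartheta(\cosh\beta-1)$. By the Gauss--Bonnet theorem this is at most $\pi-\vartheta$, so $\vartheta\le\pi/\cosh\beta$.

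Fix $\beta'>0$ with $\pi-2\beta'>\pi/\cosh\beta$. Let $J,J'\subset\Sb$ be the arcs seen from $o$ within angle $\beta'$ of two opposite directions. Then every geodesic from $J$ to $J'$ meets $\mathrm B(o,\eta)$.

\smallskip
\emph{Step 2: these geodesics have definite mass.} The current $\alpha$ of $\mu_{\max}$ can be written as
\[
d\alpha=e^{2h(\xi|\xi')}\,d\nu(\xi)\,d\nu(\xi');
\]
see~\cite{Kai}. Here $\nu$ is the Patterson--Sullivan probability measure at $o$, and $(\xi|\xi')$ is the Gromov product, which lies between $0$ and the distance from $o$ to $\xi\xi'$. Also $\nu(\gamma U)\le e^{h\operatorname{dist}(o,\gamma o)}\nu(U)$ for all $U\subset\Sb$ and $\gamma\in\pi_1(S)$. Since $\mathrm B(o,d)$ projects onto $S$, we have $\len_\rho(\alpha)\le2de^{2hd}$.

The two rays bounding $J$ are at distance at least $2t\sin\beta'$ at time $t$, because $K<0$. They are uniform quasigeodesics for $\sigma$. By the Morse lemma, the visual length of $J$ with respect to $\sigma$ is therefore bounded below. So $J$ contains one of finitely many fixed open arcs. Finitely many translates of each of these arcs cover $\Sb$, and hence $\nu(J)$ is bounded below. The same holds for $J'$. Thus
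\[
\alpha(J\times J')/\len_\rho(\alpha)\ge c
\]
for a constant $c>0$.

\smallskip
\emph{Step 3: each passage expands strongly.} After meeting $\mathrm B(o,\eta)$, a geodesic spends time $\eta$ in $\mathrm B(o,2\eta)$, where $K=-\kappa^2$. Since $u>0$, the Riccati equation gives $u\ge\kappa\tanh\beta$ at the end of this time. The geodesic then stays in the lift of $D_*$ for a further time $\beta$. As $u'\ge-u^2$, the integral of $u$ over that interval is at least $\log(1+\kappa\beta\tanh\beta)$. The disk $D_*$ is embedded in $S$, so
\[
\chi=\int u\,d\mu_{\max}\ge c\log(1+\kappa\beta\tanh\beta).
\]
This exceeds $Y'$ when $\kappa$ is large.
\end{proof}

We add a fifth parameter by taking $\varphi_*=s_5\varphi^{\mathrm c}$ with $s_5\in[0,1]$, and we add to \eqref{Fs} the scale-invariant function
\[
F_5=\chi/\htop-y_5/y_4 .
\]
Suppose that $\delta$, $\ell$ and the functions $\varphi_2$ have been chosen. Then $\varphi$ is bounded outside the disks. By \eqref{top upper}, $\htop$ is bounded independently of $\varphi_*$. So Lemma~\ref{lem cone} lets us choose $\varphi^{\mathrm c}$ with $F_5>0$ when $s_5=1$.

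It therefore suffices to arrange \eqref{signs} for $i\le4$ and every $\varphi_*$, together with
\begin{equation}\label{last sign}
F_5<0\quad\text{when }\varphi_*=0 .
\end{equation}
The Poincar\'e--Miranda theorem on $[0,1]^5$, followed by the rescaling used in Section~\ref{sec four}, then gives the required metric.

\begin{proof}[Proof of Theorem~\ref{thm five}(i)]
Use the family of Section~\ref{sec four}. Let $Y$ be the maximum of $y_4\chi/\htop$ over the compact set of metrics in it with $\varphi_*=0$. Then \eqref{last sign} holds for every $y_5>Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm five}(ii)]
We replace the narrow neck of Lemma~\ref{lem neck} by a shrunken pair of pants, on which $\mu_{\max}$ will concentrate. Let $g\ge3$, let one pair of pants $P_0$ be inactive, and let $C_1$ be the collar of a curve that is not a cuff of $P_0$.

Let $\zeta_0$ equal $1$ on $P_0$ and decrease to $0$ across the halves of the adjacent collars that lie outside $P_0$, as a fixed smooth function of $r/r_\delta$. Put $\zeta_0=0$ elsewhere. Then $\Delta_\sigma\zeta_0=O(1/r_\delta)$, which tends to $0$ with $\ell$. Fix $1<b_0<y_4/y_3<b_1$ and set
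\[
b=(1-s_2)b_0+s_2b_1,\qquad\varphi_2=-\zeta_0\log b .
\]
For small $\ell$ this is an allowed choice of $\varphi_2$. We take $\delta$ so small that $\Lambda<b_0$. Below, $o(1)$ refers to $\ell\to0$ with $\delta$ and $g$ fixed, uniformly in the parameters.

Let $\mu_D$ be the $\mu_{\max}$-measure of the vectors based in the interiors of the disks. The map $(S,\rho)\to(S,\sigma)$ given by Lemma~\ref{lem bilip} in the disks and by the identity elsewhere stretches lengths by at most $\Lambda$ in the disks and by at most $b$ elsewhere. By \eqref{top upper},
\begin{equation}\label{top b}
\htop\le b-(b-\Lambda)\mu_D .
\end{equation}

On $P_0$ we have $\rho=\sigma/b^2$. So $\htop\ge b\,\delta_0$, where $\delta_0$ is the critical exponent of the Fuchsian group of $P_0$. Attach funnels to $P_0$, and consider the function that equals $1$ on $P_0$ and decreases linearly to $0$ within distance $1$ of it. Its Rayleigh quotient is $O(\ell)$. By the Elstrodt--Patterson formula~\cite{Sul}, the bottom of the spectrum is $\delta_0(1-\delta_0)$ if $\delta_0>1/2$, and is $1/4$ otherwise. Hence $\delta_0=1-O(\ell)$. Comparing with \eqref{top b}, we obtain
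\begin{equation}\label{concentration}
\htop=b+o(1),\qquad\mu_D=o(1).
\end{equation}

Suppose now that $\varphi_*=0$. Outside the disks $|K|\le b^2+o(1)$, by Lemma~\ref{lem cylinder} and the choice of $\zeta_0$. Inside the disks $|K|$ is bounded by a constant that depends only on $\delta$. Therefore \eqref{concentration} gives
\begin{equation}\label{chi upper}
\chi^2\le\int u^2\,d\mu_{\max}=\int|K|\,d\mu_{\max}\le b^2+o(1).
\end{equation}

We can now fix the constants. Choose $\delta$ small and $g_0$ large, so that $\eps=\delta^{1/4}+N^{-1/2}$ is small in terms of $y_1,\dots,y_4$, $b_0$ and $b_1$ for all $g\ge g_0$. Given such a $g$, choose $\ell$ small.

The conditions \eqref{signs} for $F_1$, $F_3$ and $F_4$ follow from Proposition~\ref{prop estimates} exactly as in Section~\ref{sec four}. For $F_2$ they follow from $\Ic=1+O(\eps)$, from \eqref{concentration}, and from $b_0<y_4/y_3<b_1$. Finally, \eqref{concentration} and \eqref{chi upper} give $\chi/\htop\le1+o(1)$ when $\varphi_*=0$. Since $y_5>y_4$, this proves \eqref{last sign} and completes the proof.
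\end{proof}

\end{document}
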